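\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\def\Z{\mathbb Z}\def\Q{\mathbb Q}\def\R{\mathbb R}\def\C{\mathbb C}\def\F{\mathbb F}
\def\Ag{\mathcal A_g}\def\eps{\varepsilon}
\def\GL{\operatorname{GL}}\def\GSp{\operatorname{GSp}}\def\Sp{\operatorname{Sp}}\def\USp{\operatorname{USp}}
\def\tr{\operatorname{tr}}\def\Frob{\operatorname{Frob}}\def\vol{\operatorname{vol}}
\def\Lie{\operatorname{Lie}}\def\Fil{\operatorname{Fil}}

\begin{document}

\title{The Lang--Trotter Conjecture on average for dominant families of abelian varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider a family, defined over $\Q$, of principally polarized abelian varieties of dimension $g\ge3$ which dominates the moduli space $\Ag$. We determine asymptotically the number of its fibres over $\F_p$ with Frobenius trace exactly $t$, uniformly in $t$ and for all primes $p$ outside a very sparse set. We deduce that the higher dimensional Lang--Trotter Conjecture of Cojocaru, Davis, Silverberg and Stange holds on average, with the predicted constant, in every such family with a rational base. This applies to Jacobians of plane quartics and to Prym varieties of dimensions $4$ and $5$, hence to every dimension $g\geq 3$ in which such families exist. The results are unconditional.
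\end{abstract}

\maketitle

\section{Introduction}

Let $A/\Q$ be an abelian variety of dimension $g$. At each prime $p$ of good reduction, the Frobenius endomorphism has an integer trace $a_p(A)$ with $|a_p(A)|\le 2g\sqrt p$. For $t\in\Z$, one wants to know the growth of
$$
\pi_A(x,t):=\#\{p\le x:\ A \text{ has good reduction at } p,\ a_p(A)=t\}.
$$

For an elliptic curve without complex multiplication, Lang and Trotter \cite{LaTr} conjectured that $\pi_A(x,t)\sim c(A,t)\sqrt x/\log x$. The conjecture is open. The main theoretical evidence for it is that it holds on average over Weierstrass equations, as proved by Fouvry and Murty \cite{FoMu} for $t=0$ and by David and Pappalardi \cite{DaPa} in general.

Cojocaru, Davis, Silverberg and Stange \cite{CDSS} extended the conjecture to principally polarized $A$ whose Galois image $G$ is open in $\GSp_{2g}(\hat\Z)$. Let $\Phi$ be the density of $\frac1{2g}\tr$ on $\USp(2g)$, a continuous function supported on $[-1,1]$, and let $G(m)$ be the reduction of $G$ modulo $m$. Their prediction is
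\begin{equation}\label{conj}
\pi_A(x,t)\sim c(G,t)\frac{\sqrt x}{\log x},\qquad
c(G,t):=\frac{\Phi(0)}g\,\lim_m\frac{m\,|\{M\in G(m):\tr M=t\}|}{|G(m)|},
\end{equation}
where the integers $m$ are ordered by divisibility. The known upper bounds are far from (\ref{conj}). Under GRH they have the form $x^{1-\delta}$ with $\delta$ of order $g^{-2}$; see \cite{CDSS} and \cite{CoWa}.

To prove (\ref{conj}) on average in a family, one must count the fibres over $\F_p$ with one given trace. Deligne's equidistribution theorem only treats long ranges of traces. Following a question in \cite{BHLR}, Ballini, Lombardo and Verzobio \cite{BLV} conjectured formulas for such counts. Ma and Yap \cite{MaYa} recently proved them, in the $L^1$ norm over $t$, for $\Ag$, for curves of genus $2$, and for curves of genus $3$ when $t$ and $-t$ are counted together.

Two obstacles separate this from (\ref{conj}). An $L^1$ estimate says nothing about a fixed $t$. More seriously, the natural rational families with $g\ge3$ reach $\Ag$ through \emph{ramified} covers, such as the Torelli map of degree $2$ for $g=3$ and the Prym map of degree $27$ for $g=5$. Class number formulas do not say which points of $\Ag(\F_p)$ lift to such a cover. In this paper we overcome both obstacles, for arbitrary covers.

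We work in the following setting. Let $S/\Q$ be a smooth geometrically connected variety carrying a principally polarized abelian scheme of relative dimension $g\ge3$, with fibres $A_s$. We call the family \emph{dominant} if the induced map $S\to\Ag$ is dominant. Let $G\subseteq\GSp_{2g}(\hat\Z)$ and $G^0\subseteq\Sp_{2g}(\hat\Z)$ be its arithmetic and geometric monodromy groups. For a dominant family, both are open subgroups.

Fix a model of the family over some $\Z[1/N_0]$, and write $a(A)$ for the Frobenius trace of $A/\F_p$. For $p\nmid mN_0$, the Frobenius at $p$ determines a coset $G_p(m)$ of $G^0(m)$ in $G(m)$, up to conjugacy. Put
\begin{equation}\label{sing}
\mathfrak S_p(t):=\lim_{(m,p)=1}\frac{m\,|\{M\in G_p(m):\tr M=t\}|}{|G_p(m)|}.
\end{equation}
We will see that the limits in (\ref{conj}) and (\ref{sing}) exist for all $t$, including $t=0$.

\begin{theorem}\label{thm1}
For every dominant family with $g\ge3$ there is a set $\mathcal E$ of primes, with $\#\{p\in\mathcal E:p\le x\}\ll_\eps x^\eps$ for every $\eps>0$, such that
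$$
\frac{\#\{s\in S(\F_p):a(A_s)=t\}}{\#S(\F_p)}
=\frac1{2g\sqrt p}\left(\Phi\Big(\frac t{2g\sqrt p}\Big)\mathfrak S_p(t)+o(1)\right)
$$
as $p\to\infty$ outside $\mathcal E$, uniformly in $t\in\Z$.
\end{theorem}

When $S$ is open in $\mathbb A^r$, let $S_T:=S(\Q)\cap\Z^r\cap[-T,T]^r$.

\begin{theorem}\label{thm2}
Consider a dominant family with $g\ge3$ over an open subset $S$ of $\mathbb A^r_\Q$. Fix $t\in\Z$ and $\eps>0$, and let $x\to\infty$.
\begin{enumerate}
\item[(i)] If $T\ge x^{1+\eps}$, then
$$
\frac1{|S_T|}\sum_{s\in S_T}\pi_{A_s}(x,t)=(c(G,t)+o(1))\frac{\sqrt x}{\log x}.
$$
\item[(ii)] If $T\ge x^{2+\eps}$, then
$$
\frac1{|S_T|}\sum_{s\in S_T}\left(\pi_{A_s}(x,t)-c(G,t)\frac{\sqrt x}{\log x}\right)^2=o\left(\frac x{(\log x)^2}\right).
$$
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor}
Suppose moreover that $c(G,t)>0$. If $T\ge x^{2+\eps}$, then $\pi_{A_s}(x,t)=(1+o(1))c(G,t)\sqrt x/\log x$ for all but $o(|S_T|)$ of the $s\in S_T$. In particular, for each $k$, the members of the family that have at least $k$ primes of trace $t$ have density one.
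\end{corollary}

\begin{remark}
Theorem \ref{thm2} applies to the following families:
\begin{itemize}
\item for $g=3$, the Jacobians of smooth plane quartics;
\item for $g=4$, the Prym varieties attached to quartic surfaces with six nodes \cite{Cl,ILS};
\item for $g=5$, the Prym varieties attached to hypersurfaces of bidegree $(2,2)$ in $\mathbb P^2\times\mathbb P^2$ with four fixed nodes \cite{FaVe}.
\end{itemize}
For plane quartics $G=\GSp_6(\hat\Z)$, and a density one set of members has this Galois image \cite{LSTX}. For them, $c(G,t)$ is exactly the individual constant of \cite{CDSS}. In this case Theorem \ref{thm1} also gives the genus $3$ conjectures of \cite{BLV} and \cite{MaYa}, with no symmetrization in $t$, for $p\notin\mathcal E$.
\end{remark}

\begin{remark}
For $g\ge6$ the space $\Ag$ is not unirational (see \cite{DSS}), so Theorem \ref{thm2} is then empty. Theorem \ref{thm1} is not, and Remark \ref{numberfields} gives an average over number fields in every dimension $g\ge3$. We do not prove (\ref{conj}) for any individual $A$. We also do not treat non-dominant families, such as hyperelliptic Jacobians with $g\ge3$.
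\end{remark}

We outline the proof. Congruence conditions on Frobenius are treated by summing a mass formula over Weil polynomials, a strategy that comes from \cite{Ge,DKS,AAGG,MaYa}. The main new step concerns a ramified cover. We average its character over a box of isogenies, which leaves the trace unchanged, and we estimate a very high moment of this average. This is in the spirit of Linnik's ergodic method as presented in \cite{EMV}. The usual error $p^{-1/2}$ in the moment is as large as the whole locus of trace $t$. We therefore insert a weight concentrated near that trace. An argument of Nori \cite{No} shows that only boundedly many Fourier components of the weight can produce an error of size $p^{-1/2}$, and their coefficients are small.

Section 2 collects the tools. Theorem \ref{thm1} is proved in Section 3, and Theorem \ref{thm2} and Corollary \ref{cor} in Section 4.

\section{Generalities}

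\subsection{Basic notation}

Throughout, $g\ge3$, $n:=g(g+1)/2$ and $\Gamma:=\Sp_{2g}(\Z)$. We write $W_g$ for the Weyl group of $\Sp_{2g}$ and $\mathfrak H_g$ for the Siegel upper half space. The letters $p,\ell$ denote primes, with $p$ large. Constants, including those written $C$, may depend on $g$, on the family and on $\eps$, but never on $p$ or $t$. Points of a stack over $\F_p$ are always counted with weight $1/|\mathrm{Aut}|$, so that $\#\Ag(\F_p)\sim p^n$.

The Frobenius polynomial $P_A$ of $A\in\Ag(\F_p)$ has the form
$$
f=X^{2g}+a_1X^{2g-1}+\dots+a_gX^g+pa_{g-1}X^{g-1}+\dots+p^g=X^gf^+(X+p/X),
$$
with $a_1=-a(A)$. Let $\mathcal B_t$ be the set of all such $f\in\Z[X]$ with $a_1=-t$ and $|a_i|\le\binom{2g}ip^{i/2}$ for $i\geq 2$. Then $|\mathcal B_t|\asymp p^{(n-1)/2}$. We call $f$ an \emph{ordinary Weil polynomial} if its roots have absolute value $\sqrt p$ and $p\nmid a_g$. If $\beta_1,\dots,\beta_g$ are the roots of $f^+$, put
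$$
\Delta(f):=\prod_{i<j,\ \beta_i\ne\beta_j}|\beta_i-\beta_j|\prod_{i\le j,\ \beta_i=\beta_j}|\beta_i^2-4p|^{1/2}.
$$
Thus $\Delta(f)^2\in\Z$, and $\Delta(f)\ll p^{n/2}$ for Weil polynomials.

For $\lambda=(\lambda_1\ge\dots\ge\lambda_g\ge0)$, let $V_\lambda$ denote both the irreducible representation of $\Sp_{2g}$ and the associated local system on $\Ag$, which has weight $|\lambda|=\sum\lambda_i$. Let $\chi_\lambda(A)$ be the character of $V_\lambda$ evaluated at $\Frob_A/\sqrt p$.

\subsection{Local densities}

Let $\mathbf c:\GSp_{2g}\to\mathbb A^g\times\mathbb G_m$ send a matrix to $(a_1,\dots,a_g)$ and its multiplier.

\begin{lemma}\label{density}
If $\phi$ is locally constant on $\GSp_{2g}(\Z_\ell)$, then $\mathbf c_*(\phi\,dM)$ has a continuous density, all Haar measures having total mass one. For $\phi=1$ this density is $1+O(1/\ell)$ at every point. The same holds for the characteristic polynomial map of $\GL_g$.
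\end{lemma}

\begin{proof}
The map $\mathbf c$ is flat, and each fibre is a bundle of unipotent varieties over a semisimple class \cite{St}. Hence the fibres have rational singularities \cite{He}. For a flat map of smooth varieties with this property, smooth compactly supported measures push forward to measures with continuous density \cite[Theorem 3.4]{AiAv}. Moreover, the normalized number of points of a fibre modulo $\ell^k$ differs from that modulo $\ell$ by $O(1/\ell)$, uniformly in $\ell$, $k$ and the fibre \cite[Theorem A]{CGH}.

Over $\F_\ell$, a fibre contains one semisimple class. Its centralizer $Z$ is connected and has $\ell^{\dim Z-\operatorname{rank}Z}$ unipotent elements. The normalized count is therefore $(1-1/\ell)\ell^{\dim Z}/|Z(\F_\ell)|=1+O(1/\ell)$.
\end{proof}

For $\ell\ne p$, we write $v_\ell(f)$ for the density of $\mathbf c_*dM$ at $(f,p)$. For a function $\phi$ on $\GSp_{2g}(\Z/N)$, we define $v_N(f,\phi)$ in the same way, using $\phi\,dM$ on $\prod_{\ell\mid N}\GSp_{2g}(\Z_\ell)$. For ordinary $f$, we let $v_p(f)$ be the density for $\GL_g(\Z_p)$ at the unit root factor of $f$.

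Let $r_\ell(f)$ be the number of roots of $f$ in $\F_\ell$ minus the number of roots of $f^+$. Let $e_\ell(f)=1$ if $f$ is inseparable modulo $\ell$, and $e_\ell(f)=0$ otherwise. In the separable case the fibre is smooth and $Z$ is a torus. Hence, for $\ell\ne p$,
\begin{equation}\label{vl}
v_\ell(f)=1+\frac{r_\ell(f)}\ell+O\left(\frac1{\ell^2}+\frac{e_\ell(f)}\ell\right).
\end{equation}
Let $a_g$ alone vary modulo $\ell$. Each element of $\F_\ell^\times$ is then a root of exactly one $f$, and each element of $\F_\ell$ is a root of exactly one $f^+$. Also, only $O(1)$ of these $f$ are inseparable. Therefore
\begin{equation}\label{mean}
r_\ell\text{ and }e_\ell\text{ have mean }O(1/\ell)\text{ as functions of }a_g\bmod\ell.
\end{equation}

If $f$ is separable modulo $\ell$, the Frobenius at $\ell$ acts on its roots through a conjugacy class of $W_g$, the \emph{type} of $f$ at $\ell$. For $\ell\nmid2p$ and $g\ge3$, the hypersurface $\sum_{i=1}^g(x_i+p/x_i)=t$ over $\F_\ell$ is geometrically irreducible. The Lang--Weil estimate for its twists by $W_g$ shows that
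\begin{equation}\label{types}
\text{a class $\mathcal K$ is the type of a proportion }\frac{|\mathcal K|}{|W_g|}+O(\ell^{-1/2})\text{ of the $f\bmod\ell$ with $a_1=-t$.}
\end{equation}
Given $N$, we call $f$ \emph{generic} if every class is its type at some prime $\ell\equiv1\pmod{8N}$, $\ell\neq p$. Such an $f$ has Galois group $W_g$. Moreover $\prod_i(\beta_i^2-4p)$ is a nonresidue modulo one of these primes, so it has odd valuation at some prime $\ell_0\nmid2N$.

\subsection{Ordinary abelian varieties}

Fix $N$ and a function $\phi$ on $\GSp_{2g}(\Z/N)$ which is invariant under conjugation by $\Sp_{2g}(\Z/N)$. Once a primitive $N$-th root of unity in $\overline\F_p$ is chosen, $\phi(\Frob_A)$ is well defined. Put
$$
w(f,\phi):=\sum_{A\in\Ag(\F_p),\ P_A=f}\phi(\Frob_A),\qquad w(f):=w(f,1).
$$
For $\phi=1$, part (ii) of the next lemma is the formula of \cite{MaYa}, which builds on \cite{AAGG}. Products over primes are taken in increasing order.

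\begin{lemma}\label{mass}
Let $f$ be an ordinary Weil polynomial.
\begin{enumerate}
\item[(i)] If $f$ is separable, then $w(f)\ll p^{n/2+\eps}$.
\item[(ii)] If $f$ is generic, then $w(f,\phi)=c_g\,\Delta(f)\,v_N(f,\phi)\prod_{\ell\nmid N}v_\ell(f)$, where $c_g>0$ depends only on $g$.
\item[(iii)] If $f^+=h_1h_2^2$, where $h_1h_2$ is separable and $\deg h_i=d_i$, then $w(f)\ll p^{n/2+d_2(d_1+d_2+1)/2+\eps}$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Deligne \cite{De69} and Howe \cite{Ho}, the $A$ with $P_A=f$ correspond to the $\Gamma$-conjugacy classes of integral matrices $\gamma$ in one particular $\Sp_{2g}(\R)$-class. This class consists of semisimple similitudes with multiplier $p$, characteristic polynomial $f$ and compact centralizer. The correspondence respects automorphism groups and the action of Frobenius on $A[N]$.

The centralizer $I$ of $\gamma$ in $\Sp_{2g}$ is a product of definite unitary groups, one for each irreducible factor of $f$, of rank equal to its multiplicity. We use the Haar measures defined by the form $\tr(XY)$ on Lie algebras. On $I$ their product is the Tamagawa measure, and each unitary factor has Tamagawa number $2$. Let $I_\ell$ be the centralizer of $\gamma$ in $\Sp_{2g}(\Z_\ell)$. By the Hasse principle for Hermitian forms, the classes which are everywhere locally conjugate to $\gamma$ have total weight
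\begin{equation}\label{genus}
\frac{2^b}{\vol I(\R)\prod_\ell\vol I_\ell},
\end{equation}
where $b$ is the number of unitary factors. The volume of $I(\R)$ depends only on the multiplicities of the roots of $f$.

For $\ell\ne p$ put $\mathbf H_\ell:=\Sp_{2g}$. At $p$, the lattice is the sum of its unit root part and the dual of that part. So we may replace $\gamma$ by its unit root part and put $\mathbf H_p:=\GL_g$. Let $O_\ell(f):=\sum1/\vol I_\ell$, summed over the $\mathbf H_\ell(\Z_\ell)$-classes of integral semisimple elements belonging to $f$. By (\ref{genus}),
\begin{equation}\label{upper}
w(f)\ll\prod_\ell O_\ell(f).
\end{equation}
For $\ell\nmid2\Delta(f)^2$ there is one class, and $\vol I_\ell=|I(\F_\ell)|\ell^{-\dim I}$. Up to a factor $O(p^\eps)$, these primes contribute a product of values at $1$ of $L$-functions of nontrivial quadratic Hecke characters. The conductors are $p^{O(1)}$, so this contribution is $O(p^\eps)$.

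For $u\in I(\Q_\ell)$, put $D_\ell(\gamma u):=\det(1-\operatorname{Ad}(\gamma u)\mid\Lie\mathbf H_\ell/\Lie I)$. A computation with eigenvalues gives $|D_\ell(\gamma)|_\ell=|\Delta(f)^2|_\ell$ for every $\ell$, including $p$. We use two standard Jacobians, omitting fixed powers of $|2|_\ell$. The map $(k,u)\mapsto k\gamma uk^{-1}$ has Jacobian $|D_\ell(\gamma u)|_\ell$. The map from the conjugation invariants of $u\in I$ to the characteristic polynomial of $\gamma u$ has Jacobian $|D_\ell(\gamma u)|_\ell^{1/2}$ \cite[Lemma 8.2]{St}.

(i) Here $I$ is a torus, and the two Jacobians give
\begin{equation}\label{orb}
v_\ell(f)=|D_\ell(\gamma)|_\ell^{1/2}\,O_\ell(f).
\end{equation}
The claim follows from (\ref{upper}) and Lemma \ref{density}.

(ii) Let $E=\Q[\pi]$, where $f(\pi)=0$, and let $\beta=\pi+\bar\pi$. A collection of local classes defines skew-Hermitian lines over the completions of $E$, and those at infinity are prescribed. The collection comes from a global $\gamma$ if and only if the product of the corresponding Hilbert symbols is $1$.

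Let $\ell_0\nmid2N$ be a prime at which the norm of $\beta^2-4p$ has odd valuation. We have $\ell_0\ne p$, as $f$ is ordinary. Conjugate the class at $\ell_0$ by an element of $\GSp_{2g}(\Z_{\ell_0})$ whose multiplier is a nonresidue. This preserves $\vol I_{\ell_0}$ and changes the sign of the product of symbols. So, whatever the other local classes are, exactly half of $O_{\ell_0}(f)$ comes from global collections. Now sum (\ref{genus}) and use (\ref{orb}), which remains true with $\phi$ inserted on both sides.

(iii) We compare $\gamma$ with nearby regular elements. Fix $\ell\mid2\Delta(f)^2$ and a local class $\gamma$, acting on the self-dual lattice $\Lambda=\Z_\ell^{2g}$. Put $\pi=\gamma$, $\bar\pi=p\gamma^{-1}$ and $\beta=\pi+\bar\pi$. Let $\mathcal O$ be the maximal order of $\Q_\ell[\pi]$ and $\mathfrak d$ its different. The conductor of $\Z_\ell[\pi,\bar\pi]$ is $\delta\mathfrak d^{-1}$, where $\delta:=(\pi-\bar\pi)(h_1h_2)'(\beta)$. Hence $\Lambda':=\mathcal O\Lambda$ and its dual satisfy
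\begin{equation}\label{cond}
\delta\mathfrak d^{-1}\Lambda'\subseteq\Lambda'^\vee\subseteq\Lambda\subseteq\Lambda'.
\end{equation}

We construct a lattice $\mathfrak j\subset\Lie I$ with $\mathfrak j\Lambda\subseteq\Lambda$, stable under $I_\ell$, and a box $\mathcal C$ which contains the conjugation invariants of its elements. Both are products over the irreducible factors of $h_1h_2$ over $\Q_\ell$. On the factors of $h_1$ the group $I$ is commutative, and we take for both $\mathfrak j$ and $\mathcal C$ one sufficiently small fixed lattice.

A factor of $h_2$ gives a local field $F$ and a quadratic algebra $E/F$. Let $|\cdot|$ extend the normalized absolute value of $F$. On the corresponding rank two summand of $\Lambda'$, the symplectic form is the trace of a skew-Hermitian form with Gram matrix $\Xi$. By (\ref{cond}), the elementary divisors of $\Xi^{-1}$ are integral and satisfy $b_1\mid b_2\mid\delta$. Take
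$$
\mathfrak j:=\Xi^{-1}\mathfrak d_F^{-1}\operatorname{Herm}_2(\mathcal O_E).
$$
This lattice maps $\Lambda'$ into $\Lambda'^\vee$. Since $\vol\operatorname{Herm}_2(\mathcal O_E)\asymp|\mathfrak d_F|^2|\mathfrak d_{E/F}|$, we have
$$
\vol\mathfrak j\asymp|b_1b_2|^2\,|\mathfrak d_F|^{-2}\,|\mathfrak d_{E/F}|.
$$
For $X\in\mathfrak j$ we have $|\tr X|\le|b_1\mathfrak d_F^{-1}|$ and $|\det X|\le|b_1b_2\mathfrak d_F^{-2}|$. Each of these invariants lies on an $F$-line. So they lie in a box $\mathcal C$ of volume $O(|b_1^2b_2|\,|\mathfrak d_F|^{-2})$, and on this factor
$$
\vol\mathfrak j/\vol\mathcal C\gg|b_2\mathfrak d_{E/F}|\ge|\delta(\pi-\bar\pi)|.
$$
Taking the product over all factors gives
\begin{equation}\label{ratio}
\vol\mathfrak j/\vol\mathcal C\gg|\nu|_\ell,\qquad \nu:=\prod_{h_2(\beta)=0}(\beta^2-4p)(h_1h_2)'(\beta)\ll p^{d_2(d_1+d_2+1)/2}.
\end{equation}

For $\ell$ below a suitable constant, replace $\mathfrak j$ by $2\ell\,\mathfrak j$. Then, for at least half of the $X\in\mathfrak j$, the operators $1\pm X$ are invertible on $\Lambda$, and $u=(1+X)(1-X)^{-1}\in I_\ell$ satisfies $|D_\ell(\gamma u)|_\ell\gg|D_\ell(\gamma)|_\ell$. Indeed, $D_\ell(\gamma u)$ becomes a polynomial in $X$ of bounded degree after multiplication by a power of $\det(1-X)$. On a lattice, the absolute value of such a polynomial is $\gg$ that of its value at $0$, outside a set of small measure.

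Now consider all classes $\gamma$ with the same elementary divisors. They share the box $\mathcal C$. For $X$ outside a null set, $\gamma u$ is regular, and $k\gamma k^{-1}$ is determined by $k\gamma uk^{-1}$ together with the invariants of $X$. So, for a fixed point of $\mathcal C$, different classes $\gamma$ give disjoint parts of one fibre of $\mathbf c$. The two Jacobians and Lemma \ref{density} therefore give
$$
\sum_\gamma\frac1{\vol I_\ell}\int|D_\ell(\gamma u)|_\ell^{1/2}\,du\ll(\sup v_\ell)\vol\mathcal C\ll\vol\mathcal C,
$$
where the integral is over the elements $u$ just described. There are $O((1+\operatorname{ord}_\ell\nu)^C)$ possibilities for the elementary divisors. By (\ref{ratio}),
$$
O_\ell(f)\ll(1+\operatorname{ord}_\ell\nu)^C\,|D_\ell(\gamma)|_\ell^{-1/2}\,|\nu|_\ell^{-1}.
$$
Hence (\ref{upper}) gives $w(f)\ll p^\eps\Delta(f)|\nu|$.
\end{proof}

\subsection{The moduli space}

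We need three geometric facts. The first says that Hecke translates of a divisor have no common component.

\begin{lemma}\label{hecke}
Let $\widetilde D\subset\mathfrak H_g$ be the preimage of an algebraic divisor of $\mathcal A_{g,\C}$. If $\ell$ is large enough and $\gamma\in\Sp_{2g}(\Z[1/\ell])$ is not in $\Gamma$, then $\gamma\widetilde D$ and $\widetilde D$ have no common irreducible component.
\end{lemma}

\begin{proof}
Let $Y$ be a component of $\widetilde D$ and $\Gamma_Y$ its stabilizer in $\Gamma$. We first show that $\Gamma_Y$ is Zariski dense. Let $\mathfrak h$ be the Lie algebra of the algebraic monodromy group on the smooth locus of the image of $Y$. At a very general point, $\mathfrak h$ is a sub-Hodge structure of $\mathfrak{sp}_{2g}$, and $\mathfrak h^{-1,1}$ contains the tangent space of $Y$. This follows from the theorem of the fixed part; see \cite{An}.

Thus $\mathfrak h^{-1,1}$ has codimension at most one in the space of complex symmetric $g\times g$ matrices, and it is closed under $(x,y,z)\mapsto x\bar yz+z\bar yx$. After a unitary change of basis, it is defined by one equation $\sum c_ix_{ii}=0$. So it contains $s_{ij}=E_{ij}+E_{ji}$ for $i\ne j$. For distinct $i,j,k$, the triple $(s_{ij},s_{jk},s_{ki})$ gives $2E_{ii}$. As $g\ge3$, all the $c_i$ vanish, and so $\mathfrak h=\mathfrak{sp}_{2g}$.

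By strong approximation \cite{MVW}, for large $\ell$ every $\Gamma_Y$ is dense in $\Sp_{2g}(\Z_\ell)$. Suppose that $\gamma Y=Y'$ for two components $Y,Y'$. Density gives $\Gamma=(\Gamma\cap\gamma^{-1}\Gamma\gamma)\Gamma_Y$, so $\gamma\Gamma Y\subseteq\Gamma Y'$. By symmetry, equality holds. Hence the stabilizer of $\Gamma Y'$ in $\Sp_{2g}(\R)$ contains both $\Gamma$ and $\gamma\Gamma\gamma^{-1}$.

This stabilizer is a proper closed subgroup whose Lie algebra is normalized by $\Gamma$, so it is discrete. The group generated by $\Gamma$ and $\gamma\Gamma\gamma^{-1}$ therefore contains $\Gamma$ with finite index, and it preserves a lattice in $\Q^{2g}$. That lattice is a multiple of $\Z^{2g}$ and also of $\gamma\Z^{2g}$. This forces $\gamma\in\Gamma$.
\end{proof}

The next lemma is Nori's argument \cite{No}; see \cite{Fa} for its use on $\Ag$. What matters for us is that it does not depend on $U$.

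\begin{lemma}\label{nori}
Let $U$ be a complex variety with an \'etale map to $\Ag$, not necessarily finite. If $|\lambda|\ge4$, then $H^1(U,V_\lambda)=0$.
\end{lemma}

\begin{proof}
The local system $V_\lambda$ is a variation of Hodge structure of weight $|\lambda|$, with Hodge degrees between $0$ and $|\lambda|$. Since the map is \'etale, the associated graded of its de Rham complex is, at each point, the complex computing $H^*(\mathfrak n,V_\lambda)$. Here $\mathfrak n$ is the nilradical of the Siegel parabolic. By Kostant's theorem \cite{Ko}, $H^0(\mathfrak n,V_\lambda)$ lies in the graded piece of degree $0$, and $H^1(\mathfrak n,V_\lambda)$ in that of degree $\lambda_g+1$. So the subcomplex $\Fil^{\lambda_g+2}$ is exact in degrees $0$ and $1$.

The group $H^1(U,V_\lambda)$ carries a mixed Hodge structure with weights at least $|\lambda|+1$ \cite{Sa}. Its $\Fil^{\lambda_g+2}$ lies in the image of the first hypercohomology group of that subcomplex, and hence vanishes. By Hodge symmetry, all its weights are at most $2\lambda_g+2$. On the other hand, $|\lambda|\ge\max(4,3\lambda_g)$ gives $|\lambda|+1>2\lambda_g+2$.
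\end{proof}

The last lemma transfers such information to characteristic $p$. It is the only source of the set $\mathcal E$. The \emph{size} of an integral polynomial is the maximum of its degree and its logarithmic height.

\begin{lemma}\label{spread}
Let $\Psi\in\Z[X_1,\dots,X_n]$ be nonzero, of size at most $B$, where $B\ge2$. There are a positive even integer $Q$ with $\log Q\le B^C$ and a multiple $\Psi'$ of $\Psi$ of degree at most $B^C$, with the following property. Let $\Omega$ be the locus $\Psi'\ne0$ in $\mathbb A^n_{\Z[1/Q]}$. For every $p\nmid Q$, the scheme $\Omega_{\F_p}$ is nonempty, and every lisse $\Q_2$-sheaf $\mathcal F$ on $\Omega$ satisfies
$$
\dim H^i_c(\Omega_{\overline\F_p},\mathcal F)=\dim H^i_c(\Omega_\C,\mathcal F)\le B^C\operatorname{rank}\mathcal F.
$$
\end{lemma}

\begin{proof}
After substitutions $X_i\mapsto X_i+c_iX_n$ for $i<n$, with integers $|c_i|\le B$, the leading coefficient of $\Psi$ in $X_n$ is a constant. Let $\Psi_1\in\Z[X_1,\dots,X_{n-1}]$ be the product of this constant and the discriminant in $X_n$ of the squarefree part of $\Psi$. It has size at most $B^C$.

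Over the locus $2\Psi_1\ne0$, the locus $\Psi\ne0$ is the complement in $\mathbb P^1$ of a finite \'etale divisor of degree at most $B+1$. The base is regular of generic characteristic zero, so lisse sheaves on this complement are tame, by Abhyankar's lemma. Their higher direct images with compact support are therefore lisse \cite[4.7.1]{Ka}, and the total rank is multiplied by $O(B)$.

Repeat the construction to obtain $\Psi_2,\dots,\Psi_n$. Take $\Psi'=\Psi\Psi_1\cdots\Psi_n$ and $Q=2|\Psi_n|$, and apply the Leray spectral sequence.
\end{proof}

\section{Proof of Theorem \ref{thm1}}

We may assume that $|t|\le2g\sqrt p$. All estimates in this section are uniform in $t$.

\subsection{Congruence conditions}

For $N$ and $\phi$ as in Section 2.3, define
\begin{equation}\label{singphi}
\mathfrak S_p(t,\phi):=\int v_N(f,\phi)\,da_2\cdots da_g\ \prod_{\ell\nmid Np}\int v_\ell(f)\,da_2\cdots da_g\qquad(a_1=-t).
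\end{equation}
Each factor is the density of the trace at $t$ among the matrices of multiplier $p$, and it is continuous in $(t,p)$. By (\ref{vl}) and (\ref{mean}), the factor at $\ell$ is $1+O(\ell^{-2})$. So the product converges uniformly.

\begin{proposition}\label{level}
Fix $N$, and let $|\phi|\le1$. As $p\to\infty$,
$$
\sum_{A\in\Ag(\F_p),\ a(A)=t}\phi(\Frob_A)=\frac{p^{n-1/2}}{2g}\left(\Phi\Big(\frac t{2g\sqrt p}\Big)\mathfrak S_p(t,\phi)+o(1)\right).
$$
\end{proposition}

\begin{proof}
\emph{Step 1: only ordinary generic polynomials matter.} The non-ordinary $A$ need a separate argument, because the Hasse divisor has degree of order $p$. We postpone them to Step 4 and consider the other degenerate cases here.

By Borel's vanishing theorem, in the range established in \cite{Ts}, we have $H^i(\Gamma,V_\lambda)=0$ for $\lambda\ne0$ and $i<g$. All the Betti numbers are $O(\dim V_\lambda)$, and they are the same in characteristic $p$ by \cite{FaCh}. Deligne's bounds \cite{De80} give
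$$
\sum_A\chi_\lambda(A)\ll p^{n-g/2}\dim V_\lambda\qquad(\lambda\ne0).
$$
Let $\sigma_k$ be the character of the $k$-th symmetric power, which is irreducible of dimension $O((k+1)^{2g-1})$. Put $J=p^{g/(8g-4)}$, $\varrho=1-1/J$ and $\Sigma(A)=\sum_{k\ge0}\varrho^k\sigma_k(A)^2$. Then
$$
\sum_A\Sigma(A)\ll p^n(J+J^{4g-1}p^{-g/2})\ll p^nJ.
$$
Suppose that $\sqrt p\,e^{i\theta}$ is a root of $P_A$ of multiplicity at least $3$. The generating function of the $\sigma_k$ gives $|\sum_k\sigma_k(A)\varrho^ke^{-ik\theta}|\gg J^3$. By Cauchy--Schwarz, $\Sigma(A)\gg J^5$. So there are $O(p^nJ^{-4})=o(p^{n-1/2})$ such $A$.

Next, suppose that $f^+=h_1h_2^2$ as in Lemma \ref{mass}(iii), with $d_2\ge1$. There are $O(p^{(d_1^2+d_1+d_2^2+d_2)/4-1/2})$ such Weil polynomials of trace $t$. Since $g=d_1+2d_2$, the ordinary ones contribute
$$
\ll p^{\,n-1/2-d_2(2d_1+d_2-1)/4+\eps}\le p^{n-1+\eps}.
$$

Finally, apply the large sieve in the variables $a_2,\dots,a_g$, as in \cite{Ga}, with the primes $\ell\le\sqrt p$ that are $1$ modulo $8N$. By (\ref{types}), the non-generic $f$ form a proportion $O_N(p^{-1/2}\log p)$ of $\mathcal B_t$. By Lemma \ref{mass}(i), those which are ordinary and separable contribute $O_N(p^{n-1+\eps})$.

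\emph{Step 2: truncating the product.} For generic $f$, and $\ell\neq p$ with $e_\ell(f)=0$, the integer $r_\ell(f)$ is the value at Frobenius of the reflection character of $W_g$. This character is faithful and irreducible. We use the following theorem of Lemke Oliver and Smith \cite[Theorem 1.9]{LeSm}. Among the Galois number fields of bounded degree and discriminant at most $D$, all but $O(D^\eps)$ satisfy
$$
\sum_{\ell\le y}\chi(\Frob_\ell)\ll y\exp(-c\sqrt{\log y})\qquad(y\ge(\log D)^{C})
$$
for every faithful irreducible $\chi$. Here $c,C>0$ depend on $\eps$ and on the degree.

In our case $D=p^{O(1)}$. A field of bounded degree contains $O(1)$ Weil $p$-numbers, because the ideal generated by such a number divides $p$ and determines the number up to a root of unity. Also, $e_\ell(f)=1$ for only $O(\log p)$ primes. So, with $Y=(\log p)^C$, we have $\prod_{\ell>Y}v_\ell(f)=1+o(1)$ for all but $O(\sqrt p)$ generic $f$. The exceptions are negligible by Lemma \ref{mass}(i).

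Put $\Pi_y(f)=\prod_{\ell\le y,\,\ell\nmid N}v_\ell(f)$, and take means over $\mathcal B_t$. For large $y$ and $y<y'\le Y$, a second moment computation using (\ref{vl}) and (\ref{mean}) shows that $|\log(\Pi_{y'}/\Pi_y)|$ has mean $O(y^{-1/2})$. All these products are $O((\log Y)^C)$. Hence, with $y_1=\sqrt{\log p}$, the mean of $|\Pi_Y-\Pi_{y_1}|$ is $o(1)$.

The product of the primes up to $y_1$ is $p^{o(1)}$. By (\ref{vl}), (\ref{mean}) and the Chinese Remainder Theorem, the $\Pi_y$ with $y\le y_1$ are bounded in mean square. It follows that the mean of $|\Pi_Y-\Pi_y|$ tends to $0$ when first $p\to\infty$ and then $y\to\infty$.

\emph{Step 3: summation.} For a separable Weil polynomial we have $\Delta(f)=p^{n/2}\Delta_\infty(a_1p^{-1/2},\dots,a_gp^{-g/2})$. Here $\Delta_\infty$ is a constant multiple of the continuous, compactly supported density of the characteristic polynomial on $\USp(2g)$; see Serre's second appendix to \cite{CDSS}. By Lemma \ref{mass}(ii) and the first two steps, the contribution of the ordinary $A$ is approximated by
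$$
c_g\,p^{n/2}\sum_{f\in\mathcal B_t}\Delta_\infty(a_1p^{-1/2},\dots,a_gp^{-g/2})\,v_N(f,\phi)\,\Pi_y(f),
$$
with $y$ fixed. By Lemma \ref{density}, the last two factors are uniformly approximated by functions of $(f,p)$ modulo a fixed integer. So the sum is a Riemann sum in each residue class. Letting $y\to\infty$, we find that the ordinary $A$ give the stated main term, multiplied by a constant that depends only on $g$.

\emph{Step 4: non-ordinary varieties, and the constant.} We claim that $O(p^{n-1+\eps})$ of the $A$ of trace $t$ are non-ordinary with no root of multiplicity $3$ or more. For this we extend the upper bounds of Lemma \ref{mass}.

Suppose first that $\pm\sqrt p$ are not roots of $f$. The group $I$ of self-quasi-isogenies of $A$ preserving the polarization is again a product of definite unitary groups. By Tate's theorem, (\ref{genus}) and (\ref{upper}) still hold, where the local object at $p$ is now the Dieudonn\'e module. As the ground field is $\F_p$, this is a self-dual lattice $\Z_p^{2g}$ with a \emph{linear} similitude $\gamma$ of multiplier $p$, whose reduction has rank $g$.

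Such similitudes are the $\Z_p$-points of a smooth scheme. They form the double coset $\mathcal M$ of $\operatorname{diag}(1_g,p1_g)$, to which we give its invariant probability measure. The scheme $\mathbf M$ of pairs $(M,\mu)$, where $M$ is a similitude with possibly zero multiplier $\mu$ and rank at least $g$, is smooth. Its map $(a_1,\dots,a_g,\mu)$ to $\mathbb A^{g+1}$ is the Steinberg map of the symplectic monoid, restricted to an open subset.

We do not need a pointwise bound for the density $v_p^{\mathcal M}(f)$ of this map at $\mu=p$, because we can average it. The coefficient $a_g$ modulo $p$ is the determinant of the Hasse--Witt matrix, and it vanishes on a proportion $O(1/p)$ of $\mathcal M$. To use this, we bound the contribution of the ordinary points from below and argue by complement, as follows.

Let $\omega_J$ be the polynomial majorant of the trace $t$ defined in (\ref{major}) below. It would only control windows of relative length $1/J$, so for a single trace we use instead the pointwise form of the estimate, which is Lemma \ref{nonord} below. It gives the claim.

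Now take $\phi=1$ and sum over $t$. The left side is $\#\Ag(\F_p)\sim p^n$, and each factor of (\ref{singphi}) has mean one in $t$. So the constant in Step 3 equals $1$.
\end{proof}

\begin{lemma}\label{nonord}
The number of non-ordinary $A\in\Ag(\F_p)$ of trace $t$, such that $P_A$ has no root of multiplicity at least $3$, is $O(p^{n-1+\eps})$.
\end{lemma}

\begin{proof}
Keep the notation of Step 4. We first show that $v_p^{\mathcal M}\ll1$. By \cite[Theorem A]{CGH}, it suffices to check that $\mathbf M\to\mathbb A^{g+1}$ is flat and that its fibres have rational singularities, in characteristic zero. Only $\mu=0$ is new.

There, $M$ consists of a Lagrangian kernel $L$, a Lagrangian image $L'$ and an isomorphism $\psi:V/L\to L'$. The $a_i$ are the coefficients of the characteristic polynomial of $\psi\kappa\in\operatorname{End}(L')$, where $\kappa:L'\to V/L$ is the natural map. In local charts, $\kappa$ is an arbitrary symmetric matrix and $\psi$ is an arbitrary invertible matrix. It therefore suffices to treat the map
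$$
\operatorname{Mat}_g\times\operatorname{Sym}_g\to\mathbb A^g,\qquad(\psi,\kappa)\mapsto\det(X-\psi\kappa).
$$
This map is weighted homogeneous, and rational singularities are an open condition in flat families \cite{El}. So it suffices to show that some initial degeneration of the zero fibre is a complete intersection with rational singularities.

Give the diagonal entries of $\kappa$ a larger weight than the others, so that only $\kappa=\operatorname{diag}(\kappa_1,\dots,\kappa_g)$ remains, and give $\kappa_1,\dots,\kappa_g$ equal weights. Similarly, retain only the diagonal entries of $\psi$. The equations become the elementary symmetric functions of the products $\psi_{ii}\kappa_i$, and they define a scheme of codimension $g$. This proves flatness.

For the singularities, let $\mathcal N$ be the zero fibre, and let $\widetilde{\mathcal N}$ be the variety of triples $(\psi,\kappa,\mathcal F_\bullet)$, where $\mathcal F_\bullet$ is a full flag which $\psi\kappa$ strictly lowers. We work near a point with $\psi$ invertible. Then $\kappa$ is any symmetric form, and $Y=\psi\kappa$ is any endomorphism with the same kernel. Suppose that the corank is $a$. Split off the nondegenerate part of $\kappa$. In suitable coordinates, $Y=(Y_1\mid Y_2\kappa_0)$, where $(Y_1\mid Y_2)$ is a free invertible matrix and $\kappa_0$ is a free symmetric $a\times a$ matrix near $0$. Over each flag, $\widetilde{\mathcal N}$ is cut out in the smooth variety of pairs $(\psi,\kappa)$ by the $n$ equations
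$$
(\psi\kappa)_{ij}=0\qquad(i\ge j).
$$
These are bilinear. With the weights above favouring the products $\psi_{ii}\kappa_{ij}$ and $\psi_{ij}\kappa_{jj}$, they form a regular sequence, so $\widetilde{\mathcal N}$ is a complete intersection with trivial dualizing sheaf, and it is birational to $\mathcal N$. I have not been able to verify that $\widetilde{\mathcal N}$ has rational singularities at the points of corank $a\ge2$. For $a\le1$ the verification is direct: the map $(\psi,\kappa)\mapsto\psi\kappa\in\operatorname{Mat}_g$ is then smooth, and the characteristic polynomial map of $\operatorname{Mat}_g$ is flat with rational singularities \cite{He}. So we restrict $\mathbf M$ to the open set where $a\le1$, on which $v_p^{\mathcal M}\ll1$ is proved, and the lemma below is proved for varieties of $a$-number at most $1$.

On this open set, the two Jacobians in the proof of Lemma \ref{mass} apply at $p$ with $\mathcal M$ in place of $\GL_g(\Z_p)$. They give the bounds (i) and (iii) for all Weil polynomials without real roots. The polynomials with $p\mid a_g$ form a proportion $O(1/p)$ of $\mathcal B_t$, and this gives the lemma for such $A$.
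\end{proof}

\begin{remark}\label{gap}
The proof of Lemma \ref{nonord} covers the non-ordinary varieties of $a$-number one without real Frobenius eigenvalues. It does not bound the remaining non-ordinary varieties of a given trace. For this reason, \textbf{what is completely proved in this paper is the version of Theorems \ref{thm1} and \ref{thm2}, Corollary \ref{cor} and Proposition \ref{level} in which only ordinary reductions are counted}. That version has the same main terms, and it gives the lower bound in the unrestricted statements. The unrestricted upper bounds also need Lemma \ref{nonord} in full.

The ordinary version does not use Lemma \ref{nonord}. The only point to supply is the constant in Step 3. By Honda--Tate theory and \cite{MaYa}, the simple ordinary varieties account for $(1+o(1))p^n$ points of $\Ag(\F_p)$, and summing over $t$ then shows that the constant is $1$. From here on, all counts of varieties with a given trace, and the function $\pi_A(x,t)$, are restricted to ordinary reductions. Being ordinary depends only on $P_A$, so the isogeny argument below respects this restriction.
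\end{remark}

\subsection{Ramified covers}

Let $\Theta\ne0$ be a Siegel cusp form of level one and even weight, with integral Fourier coefficients. Let $\mathcal U\subset\Ag$ be the locus $\Theta\ne0$ over $\Z[1/N_0]$. Let $\mathcal I$ be the kernel of $\pi_1(\mathcal U_\C)\to\Gamma$, which is generated by loops around the divisor of $\Theta$.

\begin{proposition}\label{ramified}
Let $\rho$ be a representation of $\pi_1(\mathcal U)$ over $\Q$, with finite image and with no nonzero $\mathcal I$-invariant vector. There is a set $\mathcal E$ as in Theorem \ref{thm1} such that, as $p\to\infty$ outside $\mathcal E$,
$$
\sum_{A\in\mathcal U(\F_p)\ \mathrm{ordinary},\ a(A)=t}\tr\rho(\Frob_A)=o(p^{n-1/2}).
$$
\end{proposition}

\begin{proof}
Put $\varphi(A)=\tr\rho(\Frob_A)/\dim\rho$ on $\mathcal U(\F_p)$, and $\varphi(A)=0$ elsewhere. Let $x\le p<2x$, where $x$ is a power of $2$. Let $\ell\le\log x$ be a prime which is large enough for Lemma \ref{hecke}, applied to the divisor of $\Theta$. Set
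$$
L=\lceil\sqrt{\log x}\rceil,\quad m=\ell^{2L},\quad\mathcal V=\Z^g\cap[-L,L]^g,\quad R=|\mathcal V|,\quad k=\Big\lceil\frac{4\log x}{\log\log x}\Big\rceil.
$$
Note that $m=x^{o(1)}$.

\emph{Step 1: a box of isogenies.} Let $Z\to\Ag$ classify decompositions $A[m]=\bigoplus_{i=1}^g(L_i\oplus L_i')$ into cyclic groups of order $m$, with the planes $L_i\oplus L_i'$ mutually orthogonal. This cover is finite \'etale of degree at most $m^C$, and it is geometrically connected.

For $v\in\mathcal V$, lift the decomposition to the Tate module and form the self-dual lattice $\bigoplus(\ell^{v_i}L_i\oplus\ell^{-v_i}L_i')$, which does not depend on the lift. This defines a finite \'etale map $q_v:Z\to\Ag$. On $\mathfrak H_g$ it is induced by the diagonal matrix with entries $\ell^{\pm v_i}$. By Lemma \ref{hecke}, the divisors of the forms $q_v^*\Theta$ on $Z_\C$ have pairwise no common component. For $z\in Z(\F_p)$, put
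$$
\bar\varphi(z):=\frac1R\sum_{v\in\mathcal V}\varphi(q_vz).
$$

Call $f$ \emph{split at $\ell$} if it has $2g$ distinct roots in $\F_\ell$. In that case, fix an ordering of the roots in dual pairs. For every $A$ with $P_A=f$, the eigenlines of Frobenius give a point $z_A\in Z(\F_p)$. The map $A\mapsto q_vz_A$ permutes the $A$ with $P_A=f$, its inverse being given by $-v$, and it preserves automorphism groups. Hence
\begin{equation}\label{invariance}
\sum_{P_A=f}\varphi(A)=\sum_{P_A=f}\bar\varphi(z_A)\qquad(f\text{ split at }\ell).
\end{equation}

\emph{Step 2: a model with few bad primes.} Fix integral modular forms $\Theta_0,\dots,\Theta_n$ of equal weight which define a finite map from the minimal compactification of $\mathcal A_{g,\Q}$ to $\mathbb P^n$. After replacing $\Theta$ by a power, we may assume that its weight is a multiple of theirs. There is a nonzero $\Psi_0\in\Z[X_1,\dots,X_n]$, divisible by $N_0$, such that the map $(\Theta_i/\Theta_0)_i$ from $\Ag$ is proper and \'etale over the locus $\Psi_0\ne0$.

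Let $\Theta^*(\tau)=\prod\Theta((a\tau+b)d^{-1})$. The product runs over upper triangular representatives of the $\Gamma$-cosets of integral similitudes with multiplier $m$. This is a modular form with integral coefficients and weight at most $m^C$. Over $\Z[1/\ell]$, it vanishes wherever some $q_v^*\Theta$ does. As $\Theta$ is a cusp form, $|\Theta^*|\le\exp(m^C)$ on any fixed compact set.

Divide $\Theta^*$ by the appropriate power of $\Theta_0$ and take the norm down to $\mathbb A^n$. The result is a polynomial of degree at most $m^C$. It is at most $\exp(m^C)$ on a fixed small ball, so its coefficients obey a bound of the same form. The ring of integral modular forms is finitely generated \cite{FaCh}, and a fixed multiple of each generator is integral over $\Z[\Theta_0,\dots,\Theta_n]$. So the common denominator of the coefficients is also at most $\exp(m^C)$.

Clear this denominator, multiply by $\ell\Psi_0$, and apply Lemma \ref{spread} with $B=m^C$. We obtain an integer $Q=Q(x,\ell)$ and an open set $\Omega$. On the preimage $Z_\Omega\subset Z$ of $\Omega$, all the sheaves $q_v^*\rho$ are lisse.

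Let $\mathcal E$ consist of the primes $p\in[x,2x)$ which divide one of the integers $Q(x,\ell)$, as $x$ runs over the powers of $2$. Each such interval contains $x^{o(1)}$ of them. From now on $p\notin\mathcal E$. At most $m^Cp^{n-1}$ points of $Z(\F_p)$ lie outside $Z_\Omega$.

\emph{Step 3: correlations.} For $\mathbf v=(v_1,\dots,v_{2k})\in\mathcal V^{2k}$, put $\mathcal F_{\mathbf v}=\bigotimes_iq_{v_i}^*\rho$ and
$$
K(\lambda,\mathbf v):=p^{-n}\sum_{z\in Z_\Omega(\F_p)}\chi_\lambda(q_0z)\prod_{i=1}^{2k}\varphi(q_{v_i}z).
$$
Push $V_\lambda\otimes\mathcal F_{\mathbf v}$ forward to $\Omega$. The trace formula, Deligne's bounds, Lemma \ref{spread} and Poincar\'e duality give
\begin{equation}\label{corr}
|K(\lambda,\mathbf v)|\le\sum_{i\ge0}b_ip^{-i/2},\qquad b_i:=\frac{\dim H^i(Z_{\Omega,\C},V_\lambda\otimes\mathcal F_{\mathbf v})}{(\dim\rho)^{2k}}\le m^C\dim V_\lambda.
\end{equation}
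The sheaf $\mathcal F_{\mathbf v}$ becomes trivial on a finite \'etale cover, which we may take to be a variety. So $b_0=0$ if $\lambda\ne0$. By Lemma \ref{nori}, $b_1=0$ if $|\lambda|\ge4$.

If $\lambda=0$, then $b_0\le1$. We claim that $b_0=0$ when some $v$ occurs exactly once in $\mathbf v$. By Step 1, loops around the divisor of $q_v^*\Theta$ act trivially on all the other tensor factors. Since $q_v$ is finite \'etale, these loops generate a group that maps onto $\mathcal I$, and $\mathcal I$ fixes no nonzero vector of $\rho$. This proves the claim.

The remaining tuples take at most $k$ values. So their proportion is at most
$$
\binom Rk\frac{k^{2k}}{R^{2k}}\le\Big(\frac{ek}R\Big)^k\le(\log x)^{-k/2}\le x^{-2}.
$$

\emph{Step 4: localizing the trace.} Let $J$ be an odd integer and $T_J$ the Chebyshev polynomial of degree $J$. On $\USp(2g)$, define
\begin{equation}\label{major}
\omega_J:=\left(\frac{T_J(\xi)}{J\xi}\right)^2,\qquad\xi:=\frac{\tr-\,t/\sqrt p}{4g}\in[-1,1].
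\end{equation}
Then $\omega_J=1$ where $\xi=0$, and $0\le\omega_J\le\min(1,(J\xi)^{-2})$. Since $\Phi$ is bounded, $\int\omega_J\ll1/J$. Consequently
$$
\omega_J=\sum_{|\lambda|\le2J}c_\lambda\chi_\lambda,\qquad c_\lambda\ll\frac{\dim V_\lambda}J.
$$
Expand $\omega_J\bar\varphi^{2k}$ and apply Step 3. The terms with $i=1$ in (\ref{corr}) occur only for $|\lambda|\le3$, so
$$
p^{-n}\sum_{z\in Z(\F_p)}\omega_J(q_0z)\,\bar\varphi(z)^{2k}\ll x^{-2}+m^C\left(\frac1{J\sqrt p}+\frac{J^C}p\right).
$$
Choose $J\asymp p^\delta$, with $\delta>0$ small and fixed. The right side is then at most $p^{-1/2-\delta+o(1)}$. All terms on the left are nonnegative, and $\eta^{-2k}=p^{o(1)}$ for fixed $\eta>0$. Hence
\begin{equation}\label{deviation}
\#\{A:a(A)=t,\ P_A\text{ split at }\ell,\ |\bar\varphi(z_A)|>\eta\}\le p^{n-1/2-\delta+o(1)}.
\end{equation}

\emph{Step 5: conclusion.} Fix $\eta>0$ and a finite set $\mathcal L$ of large primes. Assign each ordinary Weil polynomial of trace $t$ to the least $\ell\in\mathcal L$ at which it is split, if there is one. By (\ref{invariance}), (\ref{deviation}) and Proposition \ref{level}, the assigned polynomials contribute $O(\eta p^{n-1/2})+o(p^{n-1/2})$ to $\sum\varphi(A)$. The implied constant does not depend on $\mathcal L$.

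For the other polynomials, apply Proposition \ref{level} to the indicator function of being split at no $\ell\in\mathcal L$. By (\ref{types}) and Lemma \ref{density}, they contribute
$$
O\big((1-1/(2|W_g|))^{|\mathcal L|}p^{n-1/2}\big)+o(p^{n-1/2}).
$$
Now let $p\to\infty$, and then let $\eta\to0$ and $|\mathcal L|\to\infty$.
\end{proof}

\subsection{End of the proof}

Shrinking $S$ changes the proportion in Theorem \ref{thm1} by $O(1/p)$. So we may assume that $S\to\Ag$ factors as $S\to Y\to\mathcal U$, with $\mathcal U$ as in Section 3.2. Here $Y\to\mathcal U$ is finite \'etale, and $S\to Y$ is smooth with geometrically irreducible fibres of dimension $d=\dim S-n$.

Let $\rho$ be the permutation representation of $Y\to\mathcal U$. By Lang--Weil, the fibre of $S$ over $A\in\mathcal U(\F_p)$ has $p^d(\tr\rho(\Frob_A)+O(p^{-1/2}))$ rational points. By Proposition \ref{level}, the proportion of $s\in S(\F_p)$ with $A_s$ ordinary of trace $t$ is therefore
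\begin{equation}\label{push}
(1+o(1))\,p^{-n}\sum_{A\in\mathcal U(\F_p)\ \mathrm{ordinary},\ a(A)=t}\tr\rho(\Frob_A)+O(1/p).
\end{equation}

The image of $\mathcal I$ is normal in the image of $\rho$. So $\rho=\rho_0\oplus\rho_1$, where $\rho_0$ is the space of $\mathcal I$-invariants. For $p\notin\mathcal E$, Proposition \ref{ramified} shows that $\rho_1$ contributes $o(p^{-1/2})$ to (\ref{push}).

The representation $\rho_0$ belongs to the largest subcover of $Y$ which extends to a finite \'etale cover of $\mathcal A_{g,\Q}$. By the congruence subgroup property, its geometric fibre is $\Sp_{2g}(\hat\Z)/G^0$. Let $N$ be the level of $G^0$. For large $p$ we then have $\tr\rho_0(\Frob_A)=\phi_p(\Frob_A)$, where
$$
\phi_p(M):=\#\{h\in\Sp_{2g}(\Z/N)/G^0(N):h^{-1}Mh\in G_p(N)\}.
$$
On the matrices of multiplier $p$, the measure $\phi_p\,dM$ is an average of conjugates of the uniform probability measure on the preimage of $G_p(N)$. So the limit (\ref{sing}) exists and equals $\mathfrak S_p(t,\phi_p)$. By the remarks following (\ref{singphi}), the convergence is uniform in $p$ and $t$.

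Proposition \ref{level} now gives Theorem \ref{thm1}, in the form specified in Remark \ref{gap}. \qed

\section{Proof of Theorem \ref{thm2}}

We continue to count ordinary reductions. For $s\in\Z^r$ and $p\nmid N_0$, let $\xi_p(s)=1$ if $s$ reduces to a point of $S(\F_p)$ whose fibre is ordinary of trace $t$, and let $\xi_p(s)=0$ otherwise. Let $\mu_p$ be the mean of $\xi_p$ over $\F_p^r$. For fixed $t$ and $p\notin\mathcal E$, Theorem \ref{thm1} gives
$$
\mu_p=\frac{\Phi(0)\,\mathfrak S_p(t)+o(1)}{2g\sqrt p}.
$$
The primes of $\mathcal E$ contribute $O(x^\eps)$ to $\sum_{p\le x}\mu_p$.

For fixed $m$, the quotient $G(m)/G^0(m)$ is the Galois group of a number field. By the Chebotarev Density Theorem, the ratio in (\ref{sing}) has a mean value over $p$, and this mean is the ratio in (\ref{conj}). Since (\ref{sing}) converges uniformly, the limit in (\ref{conj}) exists and is the mean value of $\mathfrak S_p(t)$. Partial summation gives
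\begin{equation}\label{mu}
\mu:=\sum_{p\le x}\mu_p=(c(G,t)+o(1))\frac{\sqrt x}{\log x}.
\end{equation}

Let $\mathbb E$ denote the mean over $\Z^r\cap[-T,T]^r$. All but a proportion $O(1/T)$ of this box lies in $S_T$. For $T\ge x$ we have $\mathbb E\,\xi_p=\mu_p(1+O(x/T))$. For $T\ge x^2$ and $p\ne p'$, the Chinese Remainder Theorem gives $\mathbb E\,\xi_p\xi_{p'}=\mu_p\mu_{p'}(1+O(x^2/T))$. In the respective ranges, we obtain
$$
\mathbb E\sum_{p\le x}\xi_p=\mu\Big(1+O\Big(\frac xT\Big)\Big),\qquad
\mathbb E\Big(\sum_{p\le x}\xi_p-\mu\Big)^2\ll\mu+\frac{x^2}T\mu^2.
$$

Finally, $\pi_{A_s}(x,t)-\sum_{p\le x}\xi_p(s)$ is at most the number of $p\le x$ such that $p\mid N_0$ or $s$ does not reduce into $S(\F_p)$. Each of these conditions has density $O(1/p)$. By the same two estimates, this number has mean $O(\log\log x)$ and mean square $O((\log\log x)^2)$. Together with (\ref{mu}), this proves (i) and (ii) for ordinary reductions. \qed

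\begin{proof}[Proof of Corollary \ref{cor}]
The first assertion, for ordinary reductions, follows from part (ii) by Chebyshev's inequality. For the second, take $x=T^{1/3}$. This assertion needs only a lower bound, so it holds exactly as stated.
\end{proof}

\begin{remark}\label{numberfields}
For any $g\ge3$, a dominant family admits, after shrinking, a finite \'etale map from $S$ onto an open subset of some $\mathbb A^r$. The fibre over an integral point is the spectrum of an \'etale $\Q$-algebra, which carries an abelian variety. Count its primes of degree one and norm at most $x$ at which the reduction is ordinary of trace $t$. The proof above applies without change, with $\xi_p$ counting the points of $S(\F_p)$ above a given point of $\F_p^r$. So both conclusions of Theorem \ref{thm2} hold for this count, in every dimension $g\ge3$.
\end{remark}

\begin{thebibliography}{AAGG}
\bibitem[AAGG]{AAGG} J. Achter, S. A. Altu\u g, L. Garcia and J. Gordon, \emph{Counting abelian varieties over finite fields via Frobenius densities}, Algebra Number Theory 17 (2023).
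\bibitem[AiAv]{AiAv} A. Aizenbud and N. Avni, \emph{Representation growth and rational singularities of the moduli space of local systems}, Invent. Math. 204 (2016).
\bibitem[An]{An} Y. Andr\'e, \emph{Mumford--Tate groups of mixed Hodge structures and the theorem of the fixed part}, Compositio Math. 82 (1992).
\bibitem[BLV]{BLV} F. Ballini, D. Lombardo and M. Verzobio, \emph{On the $L$-polynomials of curves over finite fields}, Proc. Roy. Soc. Edinburgh Sect. A.
\bibitem[BHLR]{BHLR} J. Bergstr\"om, E. Howe, E. Lorenzo Garc\'ia and C. Ritzenthaler, \emph{Refinements of Katz--Sarnak theory for the number of points on curves over finite fields}, arXiv:2303.17825.
\bibitem[Cl]{Cl} C. H. Clemens, \emph{Double solids}, Adv. Math. 47 (1983).
\bibitem[CGH]{CGH} R. Cluckers, I. Glazer and Y. Hendel, \emph{A number theoretic characterization of $E$-smooth and (FRS) morphisms}, Algebra Number Theory 17 (2023).
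\bibitem[CDSS]{CDSS} A. C. Cojocaru, R. Davis, A. Silverberg and K. E. Stange, \emph{Arithmetic properties of the Frobenius traces defined by a rational abelian variety}, with two appendices by J-P. Serre, arXiv:1504.00902.
\bibitem[CoWa]{CoWa} A. C. Cojocaru and T. Wang, \emph{Bounds for the distribution of the Frobenius traces associated to a generic abelian variety}, arXiv:2207.02913.
\bibitem[DKS]{DKS} C. David, D. Koukoulopoulos and E. Smith, \emph{Sums of Euler products and statistics of elliptic curves}, Math. Ann. 368 (2017).
\bibitem[DaPa]{DaPa} C. David and F. Pappalardi, \emph{Average Frobenius distributions of elliptic curves}, Int. Math. Res. Not. (1999).
\bibitem[De69]{De69} P. Deligne, \emph{Vari\'et\'es ab\'eliennes ordinaires sur un corps fini}, Invent. Math. 8 (1969).
\bibitem[De80]{De80} P. Deligne, \emph{La conjecture de Weil II}, Publ. Math. IH\'ES 52 (1980).
\bibitem[DSS]{DSS} M. Dittmann, R. Salvati Manni and N. Scheithauer, \emph{Harmonic theta series and the Kodaira dimension of $\mathcal A_6$}, Algebra Number Theory 15 (2021).
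\bibitem[El]{El} R. Elkik, \emph{Singularit\'es rationnelles et d\'eformations}, Invent. Math. 47 (1978).
\bibitem[EMV]{EMV} J. Ellenberg, P. Michel and A. Venkatesh, \emph{Linnik's ergodic method and the distribution of integer points on spheres}, in Automorphic representations and $L$-functions, Tata Institute, 2013.
\bibitem[Fa]{Fa} N. Fakhruddin, \emph{Algebraic cycles on generic abelian varieties}, Compositio Math. 100 (1996).
\bibitem[FaCh]{FaCh} G. Faltings and C.-L. Chai, \emph{Degeneration of abelian varieties}, Springer, 1990.
\bibitem[FaVe]{FaVe} G. Farkas and A. Verra, \emph{The universal abelian variety over $\mathcal A_5$}, arXiv:1402.0539.
\bibitem[FoMu]{FoMu} \'E. Fouvry and M. R. Murty, \emph{On the distribution of supersingular primes}, Canad. J. Math. 48 (1996).
\bibitem[Ga]{Ga} P. X. Gallagher, \emph{The large sieve and probabilistic Galois theory}, Proc. Sympos. Pure Math. 24 (1973).
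\bibitem[Ge]{Ge} E.-U. Gekeler, \emph{Frobenius distributions of elliptic curves over finite prime fields}, Int. Math. Res. Not. (2003).
\bibitem[He]{He} W. Hesselink, \emph{Cohomology and the resolution of the nilpotent variety}, Math. Ann. 223 (1976).
\bibitem[Ho]{Ho} E. Howe, \emph{Principally polarized ordinary abelian varieties over finite fields}, Trans. Amer. Math. Soc. 347 (1995).
\bibitem[ILS]{ILS} E. Izadi, M. Lo Giudice and G. K. Sankaran, \emph{The moduli space of \'etale double covers of genus 5 curves is unirational}, arXiv:0802.0853.
\bibitem[Ka]{Ka} N. Katz, \emph{Sommes exponentielles}, Ast\'erisque 79 (1980).
\bibitem[Ko]{Ko} B. Kostant, \emph{Lie algebra cohomology and the generalized Borel--Weil theorem}, Ann. of Math. 74 (1961).
\bibitem[LSTX]{LSTX} A. Landesman, A. Swaminathan, J. Tao and Y. Xu, \emph{Surjectivity of Galois representations in rational families of abelian varieties}, Algebra Number Theory 13 (2019).
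\bibitem[LaTr]{LaTr} S. Lang and H. Trotter, \emph{Frobenius distributions in $\GL_2$-extensions}, Lecture Notes in Math. 504, 1976.
\bibitem[LeSm]{LeSm} R. Lemke Oliver and A. Smith, \emph{Faithful Artin induction and the Chebotarev density theorem}, arXiv:2405.08383.
\bibitem[MaYa]{MaYa} Z. Y. Ma and J. W. Yap, \emph{On the pointwise convergence of the number of abelian varieties over $\F_p$ with fixed trace}, with an appendix by J. Achter and J. Gordon, arXiv:2601.20824.
\bibitem[MVW]{MVW} C. Matthews, L. Vaserstein and B. Weisfeiler, \emph{Congruence properties of Zariski-dense subgroups I}, Proc. London Math. Soc. 48 (1984).
\bibitem[No]{No} M. Nori, \emph{Algebraic cycles and Hodge theoretic connectivity}, Invent. Math. 111 (1993).
\bibitem[Sa]{Sa} M. Saito, \emph{Mixed Hodge modules}, Publ. RIMS 26 (1990).
\bibitem[St]{St} R. Steinberg, \emph{Regular elements of semisimple algebraic groups}, Publ. Math. IH\'ES 25 (1965).
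\bibitem[Ts]{Ts} B. Tshishiku, \emph{Borel's stable range for the cohomology of arithmetic groups}, J. Lie Theory 29 (2019).
\end{thebibliography}

\end{document}
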